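\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Maj}{\mathsf{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spt}{spt}

\title{Lipschitz parameterizations of Sobolev images and snowflakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 2$. We prove that the image of a continuous Sobolev map from the $n$-ball into a metric space, with gradient in the Lorentz space $L^{n,1}$, is a Lipschitz image of a compact subset of $\R^n$. This covers $W^{1,p}$ for every $p>n$, and it fails for $L^{n,q}$ when $q>1$. We also solve the traveling salesman problem for $n$-dimensional Lipschitz images among compact spaces that stay uniformly far from containing a line segment: such a space is a Lipschitz image of a subset of the cube exactly when it carries a majorizing measure. There is a pointwise version for rectifiable measures. As an application, we determine which compact sets consist of critical values of a $C^k$ function on the $n$-ball. The parameterizations all come from one theorem, which glues a tree of Lipschitz images into a single Lipschitz image with a loss independent of the depth of the tree.
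\end{abstract}

\maketitle

\section{Introduction}

Every curve of finite length can be traversed at constant speed. In particular, a continuous $W^{1,1}$ image of an interval is a Lipschitz image of an interval. Arclength parameterization underlies the theory of rectifiable curves, including the traveling salesman theorem of Jones \cite{Jones}, which describes their subsets. Maps of several variables have no arclength, and describing the subsets of Lipschitz images of a square is a well-known problem; see \cite[\S1]{BNV} and \cite{BS25}. The higher-dimensional traveling salesman theorems of Azzam and Schul \cite{AS} and Hyde \cite{Hyde} estimate the measure of a surface, but do not give it a Lipschitz parameterization.

Badger, Krandel, and Vellis \cite{BKV} recently found that continuous $W^{1,p}$ images of the unit ball $\B^n$, $p>n$, share two properties with Lipschitz images: they are rectifiable, and their $n$-packing content is finite. They deduced that these images have unique flat tangents $\Haus^n$-almost everywhere. Their work raises two questions. Is there any Sobolev image that does not lie in a Lipschitz image? And what condition, stronger than finite packing content, decides whether a set lies in such an image? We answer the first question completely, and the second for all sets whose blow-ups contain no line segments.

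Fix $n\geq2$ for the whole paper. For a metric space $E$, put
\[
\Lambda(E)=\inf\{L: E\text{ is the image of a subset of }[0,1]^n\text{ under an $L$-Lipschitz map}\}.
\]
A subset of a Banach space has $\Lambda(E)<\infty$ if and only if it is contained in a Lipschitz image of the whole cube \cite{JLS}.

Let $X$ be a metric space. We call $\rho$ a \emph{gradient} of a continuous map $f:\B^n\to X$ if $\varphi\circ f\in W^{1,1}$ and $|\nabla(\varphi\circ f)|\leq\rho$ a.e., for every 1-Lipschitz $\varphi:X\to\R$. The Lorentz space $L^{n,1}$ is defined by the norm
\[
\|\rho\|_{n,1}=\int_0^\infty|\{|\rho|>t\}|^{1/n}\,dt .
\]
It contains $L^p(\B^n)$ for all $p>n$, so the following theorem applies to all the Sobolev maps in the main theorems of \cite{BKV}.

\begin{theorem}\label{t:sob}
If a continuous map $f:\B^n\to X$ has a gradient $\rho\in L^{n,1}$, then
\[
\Lambda(f(\B^n))\leq C_n\|\rho\|_{n,1}.
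\]
In particular, $f(\B^n)$ is a Lipschitz image of a compact subset of $\R^n$.
\end{theorem}

Thus Sobolev images and Lipschitz images of the ball have the same subsets in every Banach space. Since $L^{1,1}=L^1$, the corresponding statement in dimension one is arclength parameterization. The space $L^{n,1}$ was known to be the threshold for differentiability \cite{Stein81} and for Lusin's condition N \cite{KKM}. It is the threshold here as well; see Example \ref{ex:sharp} and the space-filling maps of \cite{WZ}.

Our second result is an intrinsic criterion. For a compact metric space $E$, let
\[
\Maj(E)=\inf_\mu\,\sup_{x\in E}\int_0^{\diam E}\frac{dr}{\mu(B(x,r))^{1/n}},
\]
where $\mu$ ranges over Borel probability measures on $E$. This is the \emph{majorizing measure} functional from the theory of stochastic processes with increments in $L^n$ \cite{Tal,Bed}. A metric space is a \emph{snowflake} if its metric is bi-Lipschitz equivalent to a metric $d$ such that $d^p$ is also a metric for some $p>1$. By a theorem of Laakso (Theorem \ref{t:laakso}), a space is a snowflake unless it contains arbitrarily accurate copies of a segment. For instance, a compact subset of $\R^d$ is a snowflake if none of its pseudo-tangents contains a segment.

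\begin{theorem}\label{t:maj}
Every compact metric space satisfies $\Lambda(E)\leq C_n\Maj(E)$. If $E$ is a snowflake, then also $\Maj(E)\leq C\Lambda(E)$, where $C$ depends only on $n$ and the constants in the definition of a snowflake.
\end{theorem}

The closest earlier results are due to Badger and Schul \cite{BS25}, who give a sufficient condition in terms of the largest number of children and the largest diameter in each generation of a nested family of sets, and to Balka and Keleti \cite{BK}, who show that upper box dimension less than $n$ suffices. In the other direction, Alberti and Cs\"ornyei showed that a certain Cantor set in $\R^3$ with zero $\Haus^2$ measure lies in no Lipschitz image of the plane; see \cite[\S1]{BS25}. Theorem \ref{t:maj} assumes no homogeneity or doubling. Applied to the metric $d^{1/k}$, it also characterizes the $k$-H\"older images of compact subsets of $\R^n$ among \emph{all} compact metric spaces, for every $k>1$.

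Next we turn to measures. Following Federer, a measure is \emph{$n$-rectifiable} if it is carried by countably many Lipschitz images of bounded subsets of $\R^n$. It need not be absolutely continuous with respect to $\Haus^n$. As in \cite{BKV}, a \emph{tangent} of a closed set $E\subset\R^d$ at $x$ is an Attouch-Wets limit of the sets $r_j^{-1}(E-x)$ for some $r_j\to0$.

\begin{theorem}\label{t:meas}
Let $\mu$ be a finite Borel measure on a complete separable metric space $X$, and let
\[
R_\mu=\Big\{x\in X:\int_0^1\frac{dr}{\mu(B(x,r))^{1/n}}<\infty\Big\}.
\]
\begin{enumerate}
\item The restriction of $\mu$ to $R_\mu$ is $n$-rectifiable.
\item If $\mu$ is carried by countably many snowflakes, then $\mu$ is $n$-rectifiable if and only if $\mu(X\setminus R_\mu)=0$.
\item If $X=\R^d$, $\mu$ is $n$-rectifiable, and $E$ is closed, then at $\mu$-a.e.\ point of $E\setminus R_\mu$ some tangent of $E$ contains a line through the origin.
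\end{enumerate}
\end{theorem}

For curves in Euclidean space, the analogue of (1) is in \cite{BS16}. Part (3) is a statement about tangents of Lipschitz and Sobolev images with respect to an arbitrary measure. It therefore gives information on the $\Haus^n$-null set that is left out in \cite{BKV}.

Theorem \ref{t:maj} also leads to an exact form of the Morse-Sard theorem for real-valued functions. When $k$ is not an integer, $C^k$ denotes the H\"older class $C^{\lfloor k\rfloor,k-\lfloor k\rfloor}$.

\begin{theorem}\label{t:crit}
Let $k>1$ and let $E\subset\R$ be compact and nonempty. There exists $f\in C^k(\R^n)$ with $E\subset f(\{x\in\B^n:\nabla f(x)=0\})$ if and only if some probability measure $\mu$ on $E$ satisfies
\[
\sup_{y\in E}\int_0^1\frac{dr}{\mu([y-r^k,y+r^k])^{1/n}}<\infty .
\]
\end{theorem}

For functions of one variable, Bates and Norton \cite{BN} described sets of critical values by a sum over their gaps. In several variables, Yomdin \cite{Yom} found the sharp bound on their box dimension. Example \ref{ex:gaps} shows that the natural gap sum is not the right test when $n\geq2$.

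The parameterizations in these four theorems have a common source. A \emph{tree of sets} is a family $(E_u)_{u\in T}$ of nonempty subsets of a metric space, indexed by a countable tree with root $o$, in which every $E_u$ with $u\neq o$ meets the set $E_{u^-}$ of its parent.

\begin{theorem}\label{t:tree}
Let $(E_u)_{u\in T}$ be a tree of sets. If numbers $s_u\in[0,\infty)$ satisfy
\[
s_u\geq\Lambda(E_u)+\Big(\sum_{c^-=u}s_c^n\Big)^{1/n}\quad\text{for all }u\in T,
\]
then $\Lambda\big(\bigcup_uE_u\big)\leq C_ns_o$.
\end{theorem}

We treat trees of depth one in \S\ref{s:glue}, using optimal transport. Iterating that result would waste a fixed proportion of the cube in every generation. So in \S\S\ref{s:part}--\ref{s:tree} we fill the cube with no waste, allow the map to jump, and bound its total variation independently of the depth. Such a map is Lipschitz on most of the cube, and the part of the tree that it misses is small enough to be handled by induction. Convex potentials also appear in G\'asp\'ar's recent solution \cite{Gas} of Laczkovich's problem on Lipschitz maps \emph{onto} a cube.

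Two things are not proved here. We give no necessary and sufficient condition for sets that are not snowflakes; see Example \ref{ex:cube}. And we do not know whether the Lipschitz map in Theorem \ref{t:sob} can always be defined on the whole cube without leaving $f(\B^n)$.

\section{Preliminaries}

We write $a\lesssim b$ if $a\leq Cb$. Unless we say otherwise, constants depend only on $n$. Balls are closed, $|U|$ is Lebesgue measure, $\ell(Q)$ is the side of a cube, and dyadic cubes are half-open. Throughout,
\[
\alpha=(n-1)/n .
\]

\subsection{Expanding maps}
A map $\psi:E\to\R^n$ is \emph{expanding} if $|\psi(x)-\psi(y)|\geq d(x,y)$ for all $x,y$. When we define a map on a union of overlapping sets, each point is first assigned to one of the sets containing it.

\begin{lemma}\label{l:basic}
Let $E$ be a metric space.
\begin{enumerate}
\item $\Lambda(E)\leq L$ if and only if there is an expanding map $E\to[0,L]^n$. It suffices that each finite subset admit such a map.
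\item $\Lambda$ does not increase on passing to a subset or a 1-Lipschitz image, it is unchanged by completion, and $\diam E\leq\sqrt n\,\Lambda(E)$. If $E$ is complete, the domain in the definition of $\Lambda$ may be taken compact.
\item If $E=E_1\cup\dots\cup E_N$, then $\Lambda(E)\leq\sum_i\Lambda(E_i)+N\diam E$.
\item If moreover $E_i\cap E_{i+1}\neq\emptyset$ for all $i<N$, then $\Lambda(E)\lesssim\sum_i\Lambda(E_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding maps are the right inverses of 1-Lipschitz surjections, so (1) follows from the compactness of $([0,L]^n)^E$. A Lipschitz surjection extends to the closure of its domain, and then maps onto the completion of $E$. The rest of (2) is clear. For (3), put the cubes for the sets $E_i$ in a row with gaps $\diam E$. For (4), use the gaps $\diam E_i+\diam E_{i+1}$ instead.
\end{proof}

\subsection{Polyhedral sets and transport cells}
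A \emph{polyhedral set} is a finite union of compact convex polytopes with nonempty interior. Partitions are understood up to null sets. We normalize $\Haus^{n-1}$ to be surface area and write $\Per(U)=\Haus^{n-1}(\partial U)$.

A \emph{step map} is a finite sum $h=\sum v_i1_{U_i}$, where the $U_i$ are polyhedral and the $v_i$ lie in a normed space. Its jump measure is $\|h^+-h^-\|\,d\Haus^{n-1}$ on the faces, where $h^\pm$ are the values on the two sides. The total mass $\Var(h)$ of this measure is a seminorm in $h$.

The next lemma is the discrete case of Brenier's theorem; see \cite{AHA,Bre}. Adding the identity to a monotone map, as in (1), goes back to Minty \cite{Min}.

\begin{lemma}\label{l:ot}
Let $U$ be polyhedral, let $x_1,\dots,x_N\in\R^n$ be distinct, and let $m_i>0$ have sum $|U|$. There is a partition of $U$ into polyhedral sets $U_i$, convex if $U$ is convex, with $|U_i|=m_i$ and the following properties.
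\begin{enumerate}
\item If $y\in U_i$ and $y'\in U_j$, then $|(x_i+y)-(x_j+y')|\geq\max\{|x_i-x_j|,|y-y'|\}$.
\item $\sum_{i<j}|x_i-x_j|\,\Haus^{n-1}(\partial U_i\cap\partial U_j)\leq\max_i|x_i-x_1|\,\Per(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\[
b\mapsto\int_U\max_i(\langle x_i,y\rangle-b_i)\,dy+\sum_im_ib_i
\]
is unchanged if a constant is added to all $b_i$, and it is coercive on $\{\min_i b_i=0\}$. Take a minimizer, and let $U_i$ be the part of $U$ where the $i$th term is largest. Ties form a null set, so differentiating in $b_i$ gives $|U_i|=m_i$.

For $y\in U_i$ and $y'\in U_j$ we have $\langle x_i-x_j,y-y'\rangle\geq0$, which gives (1). On $\partial U_i\cap\partial U_j$, the outer normal $\mathbf n$ of $U_i$ is $(x_j-x_i)/|x_j-x_i|$. Summing the identities $\int_{\partial U_i}\langle x_i-x_1,\mathbf n\rangle=0$ shows that the left side of (2) equals $\sum_i\int_{\partial U\cap\partial U_i}\langle x_i-x_1,\mathbf n\rangle$.
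\end{proof}

Finally, let $M$ be the Hardy-Littlewood maximal operator. If $u$ has bounded variation in a cube or in $\R^n$, then at all Lebesgue points
\begin{equation}\label{e:pointwise}
|u(x)-u(y)|\lesssim|x-y|\big(M|Du|(x)+M|Du|(y)\big);
\end{equation}
see \cite{AFP,Haj}.

\section{Gluing Lipschitz images}\label{s:glue}

In this section we make room for balls of prescribed sizes at prescribed points of a cube.

\begin{proposition}\label{p:room}
Let $x_1,\dots,x_N$ lie in a cube of side $L$, let $s_i>0$, and put $S=(\sum s_i^n)^{1/n}$. Give $Z=\{1,\dots,N\}$ the metric
\[
d(i,j)=|x_i-x_j|+s_i+s_j\qquad(i\neq j).
\]
Then $\Lambda(Z)\lesssim L+S$.
\end{proposition}

\begin{proof}
Let $K\geq1$ be the least number such that $\Lambda(Z)\leq K(L+S)$ for all configurations of at most $N$ points. It is finite by Lemma \ref{l:basic}(3). We bound it independently of $N$.

\emph{Step 1: $\Lambda(Z)\lesssim L+KS$ for every such configuration.} Let $Q_i$ be the dyadic cube containing $x_i$ with $s_i\leq\ell(Q_i)<2s_i$. Let $W$ range over the maximal cubes among the $Q_i$. Write $z_W$ for the center of $W$ and $\ell_W$ for its side, and put $S_W^n=\sum_{Q_i\subset W}s_i^n$. Note that $\ell_W\leq2S_W$.

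We divide the indices with $Q_i\subset W$ into groups. Each index with $s_i>\ell_W/K$ is a group by itself. To group the others, cut $W$ into $\lceil K\rceil^n$ equal cubes. In each of them, collect indices until $\sum s_i^n$ reaches $(\ell_W/K)^n$, and then start a new group. By the definition of $K$, every group $G$ has an expanding map $\psi_G:G\to[0,3\ell_W]^n$. The number $N_W$ of groups satisfies
\[
N_W\ell_W^n\leq K^nS_W^n+\lceil K\rceil^n\ell_W^n\lesssim K^nS_W^n.
\]

Apply Lemma \ref{l:ot} to the points $z_W$, the masses $N_W(2\ell_W)^n$, and a cube of the right volume. This cube has side $\lesssim KS$. By its volume, the cell of $W$ contains $N_W$ points at mutual distances at least $\ell_W$. Translate them by $z_W$ and label them $y_G$, one for each group in $W$. Distinct maximal cubes satisfy $|z_W-z_{W'}|\geq(\ell_W+\ell_{W'})/2$. So Lemma \ref{l:ot}(1) gives
\[
3|y_G-y_{G'}|\geq|z_W-z_{W'}|+\ell_W+\ell_{W'}
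\]
for distinct groups $G$ in $W$ and $G'$ in $W'$, where possibly $W=W'$. For $i\in G$ and $j\in G'$, the distance $d(i,j)$ is at most $2\sqrt n$ times the right side. Hence the map sending $i\in G$ to $15\sqrt n\,y_G+\psi_G(i)$ is expanding. Its range has diameter $\lesssim L+KS$.

\emph{Step 2: most of $Z$ can be placed directly.} Moving each $x_i$ by less than $s_i$ changes $d$ by a factor of at most 2. So we may assume that the $x_i$ are distinct and lie in a cube of side $L+2S$. We also assume $s_1\geq s_2\geq\cdots$.

Apply Lemma \ref{l:ot} to $[0,S]^n$ with $m_i=s_i^n$, and choose $y_i\in U_i$ uniformly and independently at random. Let $D_i$ be the number of $j<i$ with $|y_i-y_j|\leq s_j$. Then
\[
\mathbb E\sum_is_i^nD_i=\sum_j\mathbb E\sum_{i>j}|U_i\cap B(y_j,s_j)|\leq2^nS^n.
\]
Fix an outcome with $\sum s_i^nD_i\leq2^nS^n$. For an integer $A\geq1$, let $Z'=\{i:D_i\geq A\}$. Then $\sum_{Z'}s_i^n\leq2^nS^n/A$, so Step 1 gives $\Lambda(Z')\lesssim L+S+KA^{-1/n}S$.

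Color $Z\setminus Z'$ greedily with $A$ colors so that $|y_i-y_j|>s_j$ whenever $j<i$ have the same color. By Lemma \ref{l:ot}(1), the map $i\mapsto3(x_i+y_i)$ is expanding on each color class. Lemma \ref{l:basic}(3) now gives
\[
\Lambda(Z)\leq C(A+KA^{-1/n})(L+S).
\]
Thus $K\leq CA+CKA^{-1/n}$. Choose $A$ with $CA^{-1/n}\leq\frac12$ to get $K\leq2CA$.
\end{proof}

\begin{corollary}\label{c:glue}
If each of $E_1,\dots,E_N$ meets $E_0$, then
\[
\Lambda(E_0\cup\dots\cup E_N)\lesssim\Lambda(E_0)+\Big(\sum_{i\geq1}\Lambda(E_i)^n\Big)^{1/n}.
\]
\end{corollary}

\begin{proof}
For $0\leq i\leq N$, take an expanding map $\psi_i:E_i\to[0,\Lambda(E_i)]^n$ and a point $e_i\in E_i\cap E_0$. Apply Proposition \ref{p:room} with $x_i=\psi_0(e_i)$ and $s_i=2\sqrt n\,\Lambda(E_i)+\epsilon$, obtaining an expanding map $i\mapsto y_i$. The map equal to $y_i+\psi_i$ on $E_i$ is then expanding. Let $\epsilon\to0$.
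\end{proof}

\section{Partitions with small perimeter}\label{s:part}

The cells in Lemma \ref{l:ot} can be much thinner than the set they divide. Here we construct partitions whose shapes do not deteriorate, on average, under iteration. We begin with a partition that takes no account of positions.

\begin{lemma}\label{l:cut}
Let $U$ be polyhedral, let $m_1,\dots,m_N>0$ have sum $|U|$, and let $p_i\geq0$. There is a partition of $U$ into polyhedral sets with $|U_i|=m_i$ and
\[
\sum_ip_i\Per(U_i)\leq\frac{\sum_ip_im_i}{|U|}\Per(U)+(4n+4)\sum_ip_im_i^\alpha .
\]
\end{lemma}

\begin{proof}
We use induction on $N$; the case $N=1$ is trivial. Assume $p_1=\max p_i$, and put $t=m_1^{1/n}$ and $\beta=m_1/|U|$. By averaging over translations, there is a grid of cubes of side $t$ whose union of faces $\Sigma$ satisfies $\Haus^{n-1}(\Sigma\cap U)\leq n|U|/t$ and $\Haus^{n-1}(\Sigma\cap\partial U)=0$. List the grid cubes meeting $U$ as $R_1,R_2,\dots$. For $y$ in the interior of $R_k$, let
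\[
\omega(y)=\sum_{j<k}|U\cap R_j|+|\{z\in U\cap R_k:z_1<y_1\}|,
\]
where $z_1,y_1$ are first coordinates. The map $\omega$ sends Lebesgue measure on $U$ to Lebesgue measure on $[0,|U|]$. Identify the endpoints of this interval, take a uniformly random arc $J$ of length $m_1$, and put $U_1=U\cap\omega^{-1}(J)$ and $U'=U\setminus U_1$.

Almost every point of $\partial U$ lies on $\partial U_1$ with probability $\beta$ and on $\partial U'$ with probability $1-\beta$. Almost every point of $\Sigma\cap U$ lies on $\partial U_1\cap\partial U'$ with probability at most $2\beta$. Almost surely, the rest of this interface lies in two slices of grid cubes, one for each end of $J$. So the interface has expected area at most
\[
2\beta n|U|/t+2t^{n-1}=(2n+2)m_1^\alpha.
\]
Let $p'=\sum_{i\geq2}p_im_i/|U'|$, so that $p'\leq p_1$. For some choice of $J$,
\[
p_1\Per(U_1)+p'\Per(U')\leq\big(\beta p_1+(1-\beta)p'\big)\Per(U)+(4n+4)p_1m_1^\alpha .
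\]
Apply the inductive hypothesis to $U'$.
\end{proof}

We measure the shape of $U$ by the scale-invariant ratio $e(U)=\Per(U)/|U|^\alpha$. The factor $\frac12$ in the next proposition is what makes iteration possible.

\begin{proposition}\label{p:step}
There are $\theta\in(0,1)$ and $C_1\geq1$ with the following property. Let $v_0,\dots,v_N$ be points of a normed space with $\Lambda(\{v_0,\dots,v_N\})\leq\ell$, where $\ell>0$. Let $U$ be polyhedral, let $m_1,\dots,m_N>0$ have sum $|U|$, and let $q_i\geq0$, with $q_i=0$ whenever $m_i>\theta|U|$. Then $U$ has a partition into polyhedral sets with $|U_i|=m_i$ and
\begin{equation}\label{e:step}
\Var\Big(\sum_i(v_i-v_0)1_{U_i}\Big)+\sum_iq_ie(U_i)\leq\Big(C_1\ell|U|^\alpha+\frac12\sum_iq_i\Big)\big(e(U)+C_1\big).
\end{equation}
\end{proposition}

\begin{proof}
Rescaling $U$ and the $q_i$, we may assume $|U|=1$. Put $p_i=q_im_i^{-\alpha}$, so that $q_ie(U_i)=p_i\Per(U_i)$. For a set of indices $G$, write
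\[
m_G=\sum_{i\in G}m_i,\qquad q_G=\sum_{i\in G}q_i,\qquad p_G=\ell+\Big(\sum_{i\in G}p_i^n\Big)^{1/n}.
\]

We first claim that any polyhedral set $U_G$ of volume $m_G$ has a partition $(U_i)_{i\in G}$ with the prescribed volumes and
\begin{equation}\label{e:group}
\Var\Big(\sum_{i\in G}(v_i-v_0)1_{U_i}\Big)+\sum_{i\in G}p_i\Per(U_i)\leq C_0\,p_G\Per(U_G).
\end{equation}
Indeed, Proposition \ref{p:room}, with sizes slightly larger than $p_i$, gives distinct points $x_i$ in a cube of side $\lesssim p_G$ such that
\[
|x_i-x_j|\geq\|v_i-v_j\|+p_i+p_j .
\]
Use the partition from Lemma \ref{l:ot}. By part (2) of that lemma, the interfaces between cells contribute $\lesssim p_G\Per(U_G)$ to the left side of \eqref{e:group}. The boundary of $U_G$ contributes at most $(\sqrt n\,\ell+\max_G p_i)\Per(U_G)$. This proves the claim.

Fix $\theta$ with $2C_0(2\theta)^{1/n}\leq\frac12$, and let $q=\sum q_i$. The indices with $q_i\leq\ell m_i$ form one group, for which $p_G\leq2\ell$. For $k\geq1$, consider the indices with
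\[
2^{k-1}\ell m_i<q_i\leq2^k\ell m_i,
\]
and let $M_k$ be their total mass. They all have $m_i\leq\theta$, so we can divide them into at most $1+1/\theta$ groups with $m_G\leq2\theta$. Each such group has
\[
p_G\leq\ell+2^k\ell m_G^{1/n}\leq\ell+2q_Gm_G^{-\alpha}.
\]
Summing over all groups,
\[
\sum_Gp_Gm_G\leq2\ell+2(2\theta)^{1/n}q,\qquad\sum_Gp_Gm_G^\alpha\leq2\ell\sum_Gm_G^\alpha+2q .
\]
Young's inequality gives $M_k^\alpha\leq2^kM_k+2^{-k(n-1)}$, and $\ell\sum_k2^kM_k\leq2q$. Since $n\geq2$, it follows that $\ell\sum_Gm_G^\alpha\lesssim\ell+q$.

Now divide $U$ into sets $U_G$ by Lemma \ref{l:cut}, with weights $p_G$, and divide each $U_G$ as in \eqref{e:group}. The left side of \eqref{e:step} is at most
\[
C_0\sum_Gp_G\Per(U_G)\leq(2C_0\ell+q/2)\Per(U)+C(\ell+q).
\]
This gives \eqref{e:step} when $C_1$ is large.
\end{proof}

\section{Trees of Lipschitz images}\label{s:tree}

In this section we prove Theorem \ref{t:tree}. We write $T_u$ for the set consisting of $u$ and its descendants. By the Kuratowski embedding, we may assume that the sets $E_u$ lie in a normed space. Fix points $v_o\in E_o$ and $v_u\in E_u\cap E_{u^-}$ for $u\neq o$.

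\begin{proposition}\label{p:bv}
Suppose that $T$ is finite, $\ell_u\geq\Lambda(E_u)$, and $\ell_u>0$. Let $w_u>0$ have sum $1$, and put $m_u=\sum_{u'\in T_u}w_{u'}$. There is a partition of $[0,1]^n$ into polyhedral sets with $|U_u|=w_u$ such that $h=\sum_u(v_u-v_o)1_{U_u}$ satisfies
\[
\Var(h)\lesssim\sum_u\ell_um_u^\alpha .
\]
\end{proposition}

\begin{proof}
We divide $T$ into blocks, starting from $a=o$. The block with top $a$ is
\[
B_a=\{u\in T_a:m_u>\theta m_a\}.
\]
The vertices outside $B_a$ whose parents lie in $B_a$ are the \emph{successors} of $a$, and they are the tops of the next blocks. Each $B_a$ is a subtree with fewer than $1/\theta$ leaves, so it is a union of that many paths. By Lemma \ref{l:basic}(3) and (4), the set $F_a=\bigcup_{u\in B_a}E_u$ has $\Lambda(F_a)\leq\lambda_a:=C\sum_{u\in B_a}\ell_u$. Working upward, define
\[
q_a=C_1\lambda_am_a^\alpha+\frac12\sum_bq_b,
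\]
where $b$ ranges over the successors of $a$. Summing over all tops,
\[
\sum_aq_a\leq2C_1\sum_a\lambda_am_a^\alpha\lesssim\sum_u\ell_um_u^\alpha .
\]

Now work downward from $W_o=[0,1]^n$. Given $W_a$ of volume $m_a$, apply Proposition \ref{p:step} with base point $v_a$ and $\ell=\lambda_a$. Each $u\in B_a$ contributes the point $v_u$, with mass $w_u$ and weight $0$. Each successor $b$ contributes the point $v_b$, with mass $m_b\leq\theta m_a$ and weight $q_b$. All these points lie in $F_a$. We obtain a partition of $W_a$ into sets $U_u$ and $W_b$ for which
\[
h_a=\sum_{u\in B_a}(v_u-v_a)1_{U_u}+\sum_b(v_b-v_a)1_{W_b}
\]
satisfies
\[
\Var(h_a)+\sum_bq_be(W_b)\leq q_ae(W_a)+C_1q_a .
\]
We have $h=\sum_ah_a$. On adding these inequalities, all terms $q_ae(W_a)$ cancel except $q_oe(W_o)=2nq_o$. Hence $\Var(h)\lesssim\sum_aq_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tree}]
By Lemma \ref{l:basic}(1), we may assume that $T$ is finite. By continuity, it is enough to take positive numbers $\ell_u\geq\Lambda(E_u)$, define
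\begin{equation}\label{e:rec}
s_u=\ell_u+\Big(\sum_{c^-=u}s_c^n\Big)^{1/n},
\end{equation}
and prove $\Lambda(\bigcup E_u)\leq Ks_o$. We do so by induction on the number of vertices, with $K=K(n)$ chosen at the end.

Rescale so that $s_o=1$, and put
\begin{equation}\label{e:w}
w_u=s_u^n-\sum_{c^-=u}s_c^n=s_u^n-(s_u-\ell_u)^n .
\end{equation}
Then $m_u=s_u^n$ and $\ell_u^n\leq\ell_um_u^\alpha\leq w_u$. So the map $h$ from Proposition \ref{p:bv} has $\Var(h)\lesssim1$. Let $\sigma$ be its jump measure, and let $\lambda\geq1$. Call $u$ \emph{good} if $u=o$ or if $M\sigma\leq\lambda$ at some interior point of $U_u$. Call it \emph{bad} otherwise. By the weak type inequality for $M$,
\begin{equation}\label{e:bad}
\sum_{u\text{ bad}}w_u\lesssim1/\lambda .
\end{equation}

Apply \eqref{e:pointwise} to $\varphi\circ h$ for linear functionals $\varphi$ of norm one. It shows that $h$ is $C\lambda$-Lipschitz on the interior points of cells at which $M\sigma\leq\lambda$. The sum of $\ell_u$ along any branch is at most 1, so $\diam\bigcup E_u\leq2\sqrt n$. By Lemma \ref{l:basic}(3), $\Lambda(\{v_u:u\text{ good}\})\lesssim\lambda$. Since $\sum\ell_u^n\leq1$, Corollary \ref{c:glue} gives
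\[
\Lambda(G)\lesssim\lambda,\qquad\text{where }G=\bigcup_{u\text{ good}}E_u .
\]

Let $T'$ be a connected component of the bad vertices, with top $a$. Define $s'_u$ and $w'_u$ by \eqref{e:rec} and \eqref{e:w} within $T'$. Then $s'_u\leq s_u$. Since $s^n-(s-\ell_u)^n$ is increasing for $s\geq\ell_u$, also $w'_u\leq w_u$. By the inductive hypothesis,
\[
\Lambda\Big(\bigcup_{u\in T'}E_u\Big)^n\leq K^n(s'_a)^n=K^n\sum_{u\in T'}w'_u\leq K^n\sum_{u\in T'}w_u .
\]
The parent of $a$ is good, so this union meets $G$. A second application of Corollary \ref{c:glue}, together with \eqref{e:bad}, gives
\[
\Lambda\Big(\bigcup_{u\in T}E_u\Big)\leq C\lambda+CK\lambda^{-1/n}.
\]
Choose $\lambda$ with $C\lambda^{-1/n}\leq\frac12$, and let $K=2C\lambda$.
\end{proof}

\begin{corollary}\label{c:tree}
Let $(E_u)_{u\in T}$ be a tree of sets with union $E$, and let $|u|$ denote the depth of $u$.
\begin{enumerate}
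\item If $T$ is finite, then $\Lambda(E)\lesssim\sup_\nu\sum_u\Lambda(E_u)\nu(T_u)^\alpha$, where $\nu$ ranges over probability measures on $T$.
\item In general, $\Lambda(E)\lesssim\sum_{j\geq0}\big(\sum_{|u|=j}\Lambda(E_u)^n\big)^{1/n}$.
\end{enumerate}
Moreover, if a metric space $F$ is covered by $N(r)$ balls of radius $r$ for each $r>0$, with $N$ nonincreasing, then
\begin{equation}\label{e:entropy}
\Lambda(F)\lesssim\int_0^{\diam F}N(r)^{1/n}\,dr .
\end{equation}
\end{corollary}

\begin{proof}
For (1), use \eqref{e:rec} with $\ell_u=\Lambda(E_u)$, and assume $s_o=1$. The weights \eqref{e:w} form a probability measure $\nu$, and $w_u\leq n\ell_u\nu(T_u)^\alpha$. So the supremum is at least $1/n$. Part (2) follows by applying (1) to finite subtrees and using H\"older's inequality in each generation.

For \eqref{e:entropy}, take the centers of a minimal cover by balls of radius $2^{-j}\diam F$ as generation $j$. Give each center a nearest center of the previous generation as its parent, and let $E_u$ consist of these two points. The union is dense in $F$, and (2) applies.
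\end{proof}

\section{Sobolev images}

A Sobolev map is Lipschitz wherever the maximal function of its gradient is bounded. We arrange these Lipschitz pieces in a tree.

\begin{proof}[Proof of Theorem \ref{t:sob}]
After a bi-Lipschitz change of variables, we may replace $\B^n$ by the closure of $Q_0=[0,1)^n$. Extend $\rho$ by zero. If $\rho=0$ a.e., then $f$ is constant, so assume otherwise. For $k\in\mathbb Z$, let
\[
\Omega_k=\{x\in Q_0:M\rho(x)>2^k\}.
\]
These sets are open in $Q_0$. Applying \eqref{e:pointwise} to the continuous functions $d(f(\cdot),f(y))$ shows that $f$ is $C2^k$-Lipschitz on $Q_0\setminus\Omega_k$. Since $M\rho$ is bounded below on $Q_0$ and finite a.e., there is a largest $k_0$ with $\Omega_{k_0}=Q_0$.

The vertices of our tree are the pairs $(k,Q)$, where $k\geq k_0$ and $Q$ is a maximal dyadic cube in $\Omega_k$. For $k>k_0$, the parent of $(k,Q)$ is the vertex $(k-1,Q')$ with $Q\subset Q'$. Let $\widehat Q$ be the dyadic parent of $Q$, except that $\widehat Q_0=Q_0$, and put
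\[
E_{k,Q}=f(\widehat Q\setminus\Omega_{k+1}).
\]
Then $\Lambda(E_{k,Q})\lesssim2^k\ell(Q)$. For $k>k_0$, the set $\widehat Q\setminus\Omega_k$ is nonempty by maximality, and its image lies in both $E_{k,Q}$ and $E_{k-1,Q'}$. So we have a tree of sets.

Every $x\in Q_0$ with $M\rho(x)<\infty$ lies in some $\Omega_k\setminus\Omega_{k+1}$ with $k\geq k_0$. Hence the union of the tree is dense in the image of $f$. By Lemma \ref{l:basic}(2) and Corollary \ref{c:tree}(2),
\[
\Lambda(f(\overline{Q_0}))\lesssim\sum_{k\geq k_0}2^k|\Omega_k|^{1/n}\lesssim\|M\rho\|_{n,1}\lesssim\|\rho\|_{n,1}.
\]
The last step is the boundedness of $M$ on $L^{n,1}$, which follows by interpolation.
\end{proof}

\section{Majorizing measures}

In this section we prove Theorems \ref{t:maj} and \ref{t:meas}. The former is contained in Propositions \ref{p:suff} and \ref{p:nec}, because $\Lambda$ and $\Maj$ change by bounded factors under bi-Lipschitz maps.

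\subsection{Sufficiency}
The idea of organizing scales by mass instead of radius is taken from chaining arguments for stochastic processes \cite{Tal,Bed}.

\begin{proposition}\label{p:suff}
Let $\mu$ be a Borel probability measure on a metric space $X$, and let $E\subset X$ be bounded. If $\int_0^{\diam E}\mu(B(x,r))^{-1/n}\,dr\leq\Gamma$ for all $x\in E$, then $\Lambda(E)\lesssim\Gamma$.
\end{proposition}

\begin{proof}
We may assume that $E$ is finite. A Borel nearest point map $X\to E$ sends $B(x,r)$ into $B(x,2r)$ for $x\in E$. So, after doubling $\Gamma$, we may assume that $X=E$. For $j\geq0$, let
\[
r_j(x)=\min\{r\geq0:\mu(B(x,r))\geq8^{-jn}\}.
\]
Each $r_j$ is 1-Lipschitz. Since $\mu(B(x,r))^{-1/n}>8^j$ for $r<r_j(x)$,
\begin{equation}\label{e:radii}
\sum_j8^jr_j(x)\leq2\Gamma .
\end{equation}
Every point is an atom of $\mu$, so $r_J\equiv0$ for some $J$.

Go through $E$ in order of increasing $r_j$, and keep $x$ if it is farther than $3r_j(x)$ from all points already kept. This produces a set $N_j$ and a map $\pi_j:E\to N_j$ with
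\[
d(x,\pi_j(x))\leq3r_j(x),\qquad r_j(\pi_j(x))\leq r_j(x).
\]
Distinct $z,z'\in N_j$ satisfy $d(z,z')>3\max\{r_j(z),r_j(z')\}$, so the balls $B_{j,z}=B(z,r_j(z))$ are disjoint. In particular, $N_0$ is a single point. Also $N_J=E$.

If $y\in B_{j,z}$, then $r_j(y)\geq\frac23r_j(z)$. Otherwise $\pi_j(y)$ would be a point of $N_j\setminus\{z\}$ within $3r_j(z)$ of $z$. Consequently, for $j\geq1$,
\begin{equation}\label{e:locmin}
r_{j-1}(z)\leq r_{j-1}(y)+r_j(z)\leq3r_{j-1}(y)\quad\text{for all }y\in B_{j,z}.
\end{equation}

Form a tree with vertices $u=(j,z)$, where $0\leq j\leq J$ and $z\in N_j$. The root carries the set $N_0$. For $j\geq1$, the parent of $u$ is $(j-1,\pi_{j-1}(z))$, and $E_u=\{z,\pi_{j-1}(z)\}$. Put $\ell_u=\diam E_u$. Then $\Lambda(E_u)\leq\ell_u\leq3r_{j-1}(z)$.

Let $(j,z_j)_{j\leq k}$ be the branch ending at a vertex $(k,x)$, and let $\delta_j=d(x,z_j)$. Then $\delta_k=0$ and
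\[
\delta_j\leq\delta_{j+1}+3r_j(z_{j+1})\leq4\delta_{j+1}+3r_j(x).
\]
Multiplying by $8^j$ and summing gives $\sum8^j\delta_j\leq12\Gamma$. Thus $\sum8^{|u|}\ell_u\lesssim\Gamma$ along every branch.

For $t\geq0$ we have $t^\alpha\leq8^j(t+8^{-jn})$. So for any probability measure $\nu$ on the tree,
\[
\sum_u\ell_u\nu(T_u)^\alpha\leq\sum_u8^{|u|}\ell_u\nu(T_u)+3\sum_{j\geq1}8^j\sum_{z\in N_j}r_{j-1}(z)\mu(B_{j,z}).
\]
The first term is an average of sums along branches. By \eqref{e:locmin} and \eqref{e:radii}, the second is $\lesssim\int\sum_j8^jr_j\,d\mu\lesssim\Gamma$. Corollary \ref{c:tree}(1) completes the proof.
\end{proof}

\subsection{Necessity}
For a measure $\mu$ and $\delta>0$, write
\[
I_\delta(\mu,x)=\int_0^\delta\mu(B(x,r))^{-1/n}\,dr .
\]
The passage from (1) to (2) below is Fernique's minimax argument; see \cite{Tal}.

\begin{proposition}\label{p:nec}
Let $(E,d)$ be compact, with $0<\Lambda(E)<\infty$, and suppose that $d^p$ is a metric for some $p>1$. Put $r_j=4^{-j}\diam E$. There are positive numbers $\epsilon_j\to0$, with $\epsilon_0\leq C_{n,p}\Lambda(E)$, such that for each $j\geq0$:
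\begin{enumerate}
\item every Borel probability measure $\nu$ on $E$ has $\int I_{r_j}(\nu,x)\,d\nu(x)\lesssim\epsilon_j$;
\item some Borel probability measure $\mu_j$ on $E$ has $\sup_{x\in E}I_{r_j}(\mu_j,x)\lesssim\epsilon_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $\Lambda(E)=1$, and fix an expanding map $\psi:E\to[0,1]^n$. For a finitely supported probability measure $\nu$, put
\[
\Phi_k(\nu)=r_k\max_{\mathcal B}\sum_{B\in\mathcal B}\nu(B)^\alpha,\qquad\text{and let}\quad\epsilon_j=\sup_\nu\sum_{k\geq j}\Phi_k(\nu).
\]
Here $\mathcal B$ ranges over families of subsets of $\spt\nu$ at mutual distances at least $r_{k+1}$.

\emph{Step 1: $\epsilon_0\leq C_{n,p}$.} Apply Lemma \ref{l:ot} to $[0,1]^n$, the points $\psi(x)$, and the masses $\nu(\{x\})$ for $x\in\spt\nu$. Translating the cells, we get compact convex sets $A_x\subset[0,2]^n$ with $|A_x|=\nu(\{x\})$ and $\operatorname{dist}(A_x,A_y)\geq d(x,y)$.

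Consider the lines that meet $[0,2]^n$ and are parallel to an axis. Measure them by Lebesgue measure on the $n$ coordinate hyperplanes; the total measure is $n2^{n-1}$. The Loomis-Whitney inequality \cite{LW} states that $|A|^{n-1}$ is at most the product of the measures of the $n$ coordinate projections of a compact set $A$. So the lines that meet $A_B=\bigcup_{x\in B}A_x$ have measure at least $\nu(B)^\alpha$.

Choose a maximizing family $\mathcal B_k$ for each $k$. Suppose a line meets exactly the sets $A_{z_0},\dots,A_{z_m}$, in this order. The numbers $d_i=d(z_{i-1},z_i)$ have sum at most 2. Since $\min\{1,(d/r_{k+1})^p\}$ is a metric, the number $K_k$ of sets $A_B$, $B\in\mathcal B_k$, met by the line satisfies
\[
K_k\leq1+\sum_i\min\{1,(d_i/r_{k+1})^p\}.
\]
Because $p>1$, we have $\sum_kr_k\min\{1,(d_i/r_{k+1})^p\}\leq C_pd_i$. Hence $\sum_kr_kK_k\leq C_{n,p}$. Integrating over lines gives $\sum_k\Phi_k(\nu)\leq C_{n,p}$.

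\emph{Step 2: $\epsilon_j\to0$.} If not, there are $c>0$, measures $\nu_i$, and disjoint finite sets $J_i$ of integers with $\sum_{k\in J_i}\Phi_k(\nu_i)>c$. The average $\nu$ of $\nu_1,\dots,\nu_N$ has $\Phi_k(\nu)\geq N^{-\alpha}\Phi_k(\nu_i)$. So $\epsilon_0\geq cN^{1/n}$ for all $N$, contrary to Step 1.

\emph{Step 3: proof of \textup{(1)}.} First let $\nu$ have finite support. For $x\in\spt\nu$, put $a_k(x)=r_k\nu(B(x,r_k))^{-1/n}$, a summable sequence. Let $G_k=\{x\in\spt\nu:a_{k+1}(x)\leq2a_k(x)\}$. Off $G_k$ we have $a_k<\frac12a_{k+1}$, so
\[
I_{r_j}(\nu,x)\leq3\sum_{k\geq j}a_k(x)\leq6\sum_{k\geq j}a_k(x)1_{G_k}(x).
\]
Take a maximal set of points $z\in G_k$ at mutual distances greater than $3r_{k+1}$. The sets $B_z=B(z,r_{k+1})\cap\spt\nu$ are admissible in $\Phi_k$. The balls $B(z,3r_{k+1})$ cover $G_k$, and they have measure at most $8^n\nu(B_z)$ because $z\in G_k$. For $x\in B(z,3r_{k+1})$ we have $B_z\subset B(x,r_k)$. Therefore
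\[
\int_{G_k}a_k\,d\nu\leq8^nr_k\sum_z\nu(B_z)^\alpha\leq8^n\Phi_k(\nu),
\]
which proves (1) in this case.

For general $\nu$, let $\pi_i$ be a Borel nearest point map onto a finite $1/i$-dense set $F_i\subset E$, and let $\nu_i$ be the image of $\nu$. Then $\nu_i(B(\pi_i(x),r))\leq\nu(B(x,r+2/i))$, and (1) follows from Fatou's lemma.

\emph{Step 4: proof of \textup{(2)}.} Let $\nu$ range over the probability measures on $F_i$, and $\mu$ over those with full support. The function $\int I_{r_j}(\mu,x)\,d\nu$ is continuous, convex in $\mu$, and linear in $\nu$. By the minimax theorem,
\[
\inf_\mu\max_{x\in F_i}I_{r_j}(\mu,x)=\sup_\nu\inf_\mu\int I_{r_j}(\mu,x)\,d\nu\lesssim\epsilon_j .
\]
For the last inequality, take $\mu\geq\nu/2$ and use (1). Choose a nearly optimal $\mu^i$ for each $i$, and let $\mu_j$ be a weak limit of a subsequence. Along this subsequence, $\limsup_i\mu^i(B(\pi_i(x),r))\leq\mu_j(B(x,r))$. Fatou's lemma gives (2).
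\end{proof}

The decay of $\epsilon_j$ gives an improvement that we will need for Theorem \ref{t:crit}.

\begin{corollary}\label{c:little}
If $E$ is a compact snowflake and $\Lambda(E)<\infty$, then there are a compact set $A\subset[0,1]^n$ and a surjection $g:A\to E$ such that $d(g(x),g(y))=o(|x-y|)$ uniformly as $|x-y|\to0$.
\end{corollary}

\begin{proof}
We may assume the hypotheses of Proposition \ref{p:nec}. Choose $0=j(0)<j(1)<\cdots$ with $\epsilon_{j(i)}\leq4^{-i}\epsilon_0$. Put
\[
\mu=\sum_{i\geq0}2^{-i-1}\mu_{j(i)},\qquad\omega(t)=\sum_{i\geq0}\min\{t,r_{j(i)}\}.
\]
The function $\omega$ is concave, so $\omega\circ d$ is a metric. Also $\omega(t)/t\to\infty$ as $t\to0$. By a change of variables, the integral in Proposition \ref{p:suff} for this metric equals
\[
\sum_iI_{r_{j(i)}}(\mu,x)\lesssim\sum_i2^{i/n}4^{-i}\epsilon_0 .
\]
So there is a surjection with $\omega(d(g(x),g(y)))\leq C|x-y|$.
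\end{proof}

\subsection{Rectifiable measures and their tangents}
An \emph{$\epsilon$-segment} in $E$, with center $x$ and radius $r>0$, is a map $g:[-r,r]\to E$ with $g(0)=x$ and
\[
\big|d(g(t),g(t'))-|t-t'|\big|\leq\epsilon r\quad\text{for all }t,t'.
\]
Spaces containing $\epsilon$-segments for every $\epsilon>0$ are called \emph{line-fitting}.

\begin{theorem}[{Laakso; see \cite[\S7]{TW}}]\label{t:laakso}
A metric space that is not line-fitting is a snowflake.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:meas}]
We may assume $\mu(X)=1$. The set $R_\mu$ is a countable union of sets of diameter at most 1 on which $I_1(\mu,\cdot)$ is bounded. So (1) follows from Proposition \ref{p:suff}.

We claim that $\mu(K\setminus R_\mu)=0$ whenever $K$ is a snowflake with $\Lambda(K)<\infty$. Both hypotheses pass to the closure of $K$, which is compact. Atoms of $\mu$ lie in $R_\mu$. So we may assume that $K$ is compact, has positive measure, and has more than one point. After a bi-Lipschitz change of metric on $K$, Proposition \ref{p:nec}(1) applies to the normalized restriction of $\mu$. This proves the claim, and (2) follows.

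For (3), let $E_j$ be the set of $x\in E$ that are not the center of any $(1/j)$-segment in $E$ of radius at most $1/j$. A subset of $E_j$ of diameter at most $1/j$ contains no $(1/j)$-segment of any radius, so it is a snowflake by Theorem \ref{t:laakso}. Since $\mu$ is $n$-rectifiable, the claim gives $\mu(E_j\setminus R_\mu)=0$.

Now let $x\in E\setminus\bigcup_jE_j$. For each $j$ take a $(1/j)$-segment $g_j$ with center $x$ and radius $t_j\leq1/j$, and put $\delta_j=t_j/\sqrt j$. The maps $t\mapsto\delta_j^{-1}(g_j(\delta_jt)-x)$ are defined on $[-\sqrt j,\sqrt j]$, send $0$ to the origin, and change distances by at most $1/\sqrt j$. Along a subsequence they converge to an isometric embedding of $\R$, while the sets $\delta_j^{-1}(E-x)$ converge to a tangent. This tangent contains the resulting line.
\end{proof}

\section{Critical values of smooth functions}

We use the following estimate of Yomdin, which concerns only polynomials.

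\begin{lemma}[{\cite{Yom}; see also \cite[Chapter 1]{YC}}]\label{l:yomdin}
Let $P$ be a polynomial on $\R^n$ of degree at most $m$, let $Q$ be a cube, and let $\gamma>0$. Then $P(\{x\in Q:|\nabla P(x)|\leq\gamma\})$ is covered by $C_{n,m}$ intervals of length $\gamma\ell(Q)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:crit}]
In this proof, $\Lambda$ and diameters of subsets of $\R$ refer to the snowflake metric $|y-y'|^{1/k}$. By Theorem \ref{t:maj}, the condition in Theorem \ref{t:crit} is equivalent to $\Lambda(E)<\infty$.

Suppose it holds. By Corollary \ref{c:little} and a dilation, there are a compact set $A\subset\B^n$ and a surjection $g:A\to E$ with $|g(x)-g(y)|=o(|x-y|^k)$ uniformly. Prescribe all derivatives of positive order to be zero on $A$. Whitney's extension theorem, in the form of \cite{Whi} for integer $k$ and of \cite[Chapter VI]{Stein70} otherwise, gives $f\in C^k(\R^n)$ with $f=g$ and $\nabla f=0$ on $A$.

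Conversely, let $f\in C^k(\R^n)$ and $Z=\{x\in\B^n:\nabla f(x)=0\}$. We show $\Lambda(f(Z))<\infty$. We may assume that $f$ has compact support, and constants may now depend on $f$ and $k$. Let $m$ be the largest integer less than $k$. The Taylor polynomial $P_z$ of degree $m$ at $z$ satisfies
\begin{equation}\label{e:taylor}
|f(x)-P_z(x)|\leq H|x-z|^k,\qquad|\nabla f(x)-\nabla P_z(x)|\leq H|x-z|^{k-1}
\end{equation}
for a constant $H$.

Call a dyadic subcube $Q$ of $Q_0=[-2,2)^n$ \emph{steep} if $\sup_{3Q}|\nabla f|>\lambda\ell(Q)^{k-1}$. We take $\lambda$ so large that $Q_0$ is not steep, and also large in terms of $H$, $n$, and $k$. Let $W$ range over the maximal steep cubes, with centers $x_W$. Let $Y$ consist of these centers and of $Q_0\setminus\bigcup W$.

Given distinct $x,y\in Y$, let $Q$ be the smallest dyadic subcube containing $x$ with $\ell(Q)\geq4|x-y|$, or $Q_0$ if there is none. If $x=x_W$, then $|x-y|\geq\ell(W)/2$, so $Q$ strictly contains $W$. In all cases $Q$ is not steep and $y\in3Q$. Hence $|f(x)-f(y)|\lesssim|x-y|^k$, and $\Lambda(f(Y))<\infty$.

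We claim that $E_W=f(Z\cap W)\cup\{f(x_W)\}$ satisfies $\Lambda(E_W)\lesssim\ell(W)$. The parent of $W$ is not steep, so $\diam E_W\lesssim\ell(W)$. Let $Q\subset W$ be dyadic, with center $z$. By \eqref{e:taylor}, $\sup_{3W}|\nabla P_z|\geq\frac\lambda2\ell(W)^{k-1}$. Since $\nabla P_z$ has degree at most $m-1$,
\[
\sup_Q|\nabla P_z|\geq c\Big(\frac{\ell(Q)}{\ell(W)}\Big)^{m-1}\lambda\ell(W)^{k-1}\geq c\lambda\ell(Q)^{k-1},
\]
where $c=c(n,m)>0$. By the equivalence of norms on polynomials, there is $N=N(n,m)$ such that $|\nabla P_z|$ is at least half this supremum on some dyadic subcube of $Q$ of side $2^{-N}\ell(Q)$. By \eqref{e:taylor} and the choice of $\lambda$, that subcube misses $Z$.

Iterating, $Z\cap W$ is covered by $(2^{nN}-1)^j$ cubes $Q$ of side $2^{-jN}\ell(W)$, for each $j\geq0$. By \eqref{e:taylor} and Lemma \ref{l:yomdin}, each set $f(Z\cap Q)$ is covered by boundedly many intervals of length $\ell(Q)^k$. So \eqref{e:entropy} gives
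\[
\Lambda(E_W)\lesssim\ell(W)\sum_{j\geq0}2^{-jN}(2^{nN}-1)^{j/n}\lesssim\ell(W),
\]
as claimed. Each $E_W$ meets $f(Y)$, and $\sum_W\ell(W)^n\leq|Q_0|$. Since $f(Z)\subset f(Y)\cup\bigcup_WE_W$, Theorem \ref{t:tree} gives $\Lambda(f(Z))<\infty$.
\end{proof}

\section{Related examples}

The first example, modeled on the Cantor sets in \cite[\S1]{BS25}, shows that Theorem \ref{t:sob} is sharp in the Lorentz scale. It also shows that rectifiability and finite packing content, the two properties used in \cite{BKV}, do not characterize subsets of Sobolev images.

\begin{example}\label{ex:sharp}
Let $b=2^{n+1}$ and $t_j=b^{-j}/(j+1)$. To each word $w$ of length $j$ in $b^n$ letters, assign a cube $R_w\subset\R^{n+1}$ of side $t_j$ and center $c_w$. Since $(b/2)^{n+1}=b^n$, we can place the children of $R_w$ inside it at mutual distances at least $t_j/b$.

The limit set $K$ is bi-Lipschitz to an ultrametric space, so it is a snowflake. Its uniform measure $\nu$ has $\nu(B(x,r))\leq b^{-jn}$ for $x\in K$ and $r<t_j/b$. Since $\sum b^jt_j=\infty$, the set $R_\nu$ is empty. By Theorem \ref{t:meas}(2), $K$ is not covered even by countably many Lipschitz images of $[0,1]^n$. Yet $\sum b^{jn}t_j^n<\infty$, so $K$ has zero $\Haus^n$ measure and finite $n$-packing content.

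Choose cubes $Q_w\subset\B^n$ of side $b^{-2j}/n$ so that the doubles of the children of $Q_w$ are disjoint and lie in $Q_w$. Let $\chi_w$ be a cutoff that equals 1 on $Q_w$, vanishes off $2Q_w$, and has $|\nabla\chi_w|\lesssim b^{2j}$. The map
\[
f=c_\emptyset+\sum_{w\neq\emptyset}(c_w-c_{w^-})\chi_w
\]
is continuous, and its image contains $K$. The gradients of the terms have disjoint supports, up to null sets. Those of generation $j$ are $\lesssim b^j/j$ and live on a set of measure $\lesssim b^{-jn}$. Since $\sum j^{-q}<\infty$, we have $\nabla f\in L^{n,q}$ for every $q>1$.
\end{example}

The next example compares Theorem \ref{t:crit} with gap sums.

\begin{example}\label{ex:gaps}
Let $E\subset\R$ be a symmetric Cantor set with $2^j$ intervals of length $t_j$ in generation $j$, where $\sup t_{j+1}/t_j<\frac12$. For the uniform measure, the integral in Theorem \ref{t:crit} is comparable at every point to
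\[
\sum_j2^{j/n}t_j^{1/k}.
\]
By Theorem \ref{t:crit} and Proposition \ref{p:nec}(1), $E$ consists of critical values of a $C^k$ function on $\B^n$ exactly when this series converges. The sum of the $(n/k)$th powers of the gaps of $E$ is comparable to the sum of the $n$th powers of the same terms. For $k>n$ and $t_j=2^{-jk/n}(j+1)^{-k}$, the gap sum converges, but no such function exists.
\end{example}

Finally, the second half of Theorem \ref{t:maj} needs some hypothesis on $E$.

\begin{example}\label{ex:cube}
The cube $E=[0,1]^n$ has $\Lambda(E)=1$. For any probability measure $\mu$ on $E$, Jensen's inequality gives
\[
\int_E\mu(B(x,r))^{-1/n}\,dx\geq\Big(\int_E\mu(B(x,r))\,dx\Big)^{-1/n}\geq\frac1{2r}.
\]
Hence $\Maj(E)=\infty$.
\end{example}

\end{document}
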